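\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\sfFP}{\mathsf{FP}}
\newcommand{\bt}{b^{(2)}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}

\title[Novikov--Shubin invariants and quasi-isometries]{Novikov--Shubin invariants and quasi-isometries of non-amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

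\begin{document}

\begin{abstract}
Gromov suggested that Novikov--Shubin invariants are preserved by quasi-isometries. This is known in degree one and for amenable groups. We prove it in all degrees for finitely presented $\ell^2$-acyclic groups of cohomological dimension at most two, for instance for free-by-cyclic groups.

More generally, $\min\{\alpha_2,2\}$ is a quasi-isometry invariant of all finitely presented groups with vanishing first $\ell^2$-Betti number. We also obtain versions of this result in higher degrees. The question for arbitrary groups of finite type remains open.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
\textbf{Quasi-isometry invariance.}
Let $\Gamma$ be a group of type~$\sfF_p$. The spectrum near zero of the $p$-th boundary operator on $\ell^2$-chains carries three kinds of information:
\begin{enumerate}[label=(\arabic*)]
\item whether the adjacent $\ell^2$-Betti numbers vanish;
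\item whether there is a spectral gap;
\item the exponent with which the spectral density decays at zero.
\end{enumerate}
The exponent in~(3) is the \emph{Novikov--Shubin invariant} $\alpha_p(\Gamma)\in[0,\infty]\sqcup\{\infty^+\}$, where $\infty^+$ indicates a gap (Definition~\ref{defn:NS}). The properties~(1) and~(2) do not mention a trace, and they are preserved by quasi-isometries~\cite{Gromov93,Pansu95}. Gromov suggested that the same holds for~(3)~\cite[8.A$_6$]{Gromov93}; see also~\cite[Remark~12.17]{Lueck09}.

In degree one this is true, because $\alpha_1$ is determined by amenability and by the growth type~\cite[Proposition~3.2]{LRS99}; see~\cite{BPS12} for finer results in this degree. Sauer proved invariance in all degrees for a class of amenable groups that contains those of type~$\sfFP_\infty$~\cite[Theorem~1.6]{Sauer06}. Guido--Isola treated amenable open manifolds~\cite{GI00}. Both arguments compare traces by averaging. For non-amenable groups this is not possible, and we are not aware of any earlier general invariance result in degrees $p\ge 2$.

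Our first result concerns degree two and has no amenability assumption.

\begin{thm}[Theorem~\ref{thm:two}]\label{thm:two intro}
Let $\Gamma$ and $\Lambda$ be quasi-isometric finitely presented groups with $\bt_1(\Gamma)=0$. Then
\[
\min\{\alpha_2(\Gamma),2\}=\min\{\alpha_2(\Lambda),2\}.
\]
\end{thm}

Thus $\alpha_2(\Gamma)=\alpha_2(\Lambda)$ as soon as one of the two numbers is less than~$2$. In particular, positivity of $\alpha_2$ is a geometric property of these groups. The hypothesis holds, e.g., for groups with an infinite amenable normal subgroup, for products of two infinite groups, and for groups with property~(T).

\medskip
\noindent
\textbf{Groups of dimension two.}
A non-trivial integral cohomology class at infinity forces $\alpha_2\le 2$, and then the truncation in Theorem~\ref{thm:two intro} disappears.

\begin{thm}[Theorem~\ref{thm:full}]\label{thm:full intro}
Let $\Gamma$ be a finitely presented group with $\bt_1(\Gamma)=\bt_2(\Gamma)=0$ and $H^2(\Gamma;\Z\Gamma)\neq0$. Then every group $\Lambda$ quasi-isometric to $\Gamma$ satisfies $\alpha_2(\Lambda)=\alpha_2(\Gamma)\le 2$.
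\end{thm}

This answers Gromov's question for $\ell^2$-acyclic groups of dimension two.

\begin{cor}[Corollary~\ref{cor:dim two}]
Let $\Gamma$ be a finitely presented $\ell^2$-acyclic group of cohomological dimension at most two, and let $\Lambda$ be quasi-isometric to~$\Gamma$. Then $\alpha_p(\Lambda)=\alpha_p(\Gamma)$ for all $p\ge1$.
\end{cor}

The corollary applies to free-by-cyclic groups, torsion-free two-generator one-relator groups, and generalised Baumslag--Solitar groups (Example~\ref{ex:dim two}).

\medskip
\noindent
\textbf{Higher degrees.}
Non-amenability is equivalent to the vanishing of $\ell^q$-homology in degree zero for $q\in(1,2]$. This suggests the first hypothesis in the next theorem.

\begin{thm}[Theorems~\ref{thm:lq} and~\ref{thm:top}]\label{thm:higher intro}
Let $\Gamma$ and $\Lambda$ be quasi-isometric groups of type~$\sfF_p$. Suppose that one of the following holds:
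\begin{enumerate}
\item $\bt_{p-1}(\Gamma)=0$, and $H_j(\Gamma;\ell^q\Gamma)=0$ for all $j\le p-2$ and all $q\in(1,2]$;
\item $\bt_p(\Gamma)=0$, and both groups have finite $p$-dimensional classifying spaces.
\end{enumerate}
Then $\min\{\alpha_p(\Gamma),2\}=\min\{\alpha_p(\Lambda),2\}$.
\end{thm}

Under weaker assumptions, positivity is still preserved. For example, if $\Gamma$ is $\ell^2$-acyclic of type~$\sfF_\infty$, has the rapid decay property, and has positive Novikov--Shubin invariants, then all groups quasi-isometric to $\Gamma$ have positive Novikov--Shubin invariants (Theorem~\ref{thm:positive}).

\medskip
\noindent
\textbf{Test families.}
Instead of comparing two traces, we read off the trace of a spectral projection from finitely many vectors, called a \emph{test family} (Definition~\ref{defn:test}). The cost of approximately filling a single vector can be transported along any quasi-isometry. This part of the argument is in the spirit of the variational approach of Gromov--Shubin~\cite{GS91}. If the vector lies in $\ell^q$ with $q<2$, then its filling cost is in turn bounded by the spectral density of the other group. Here we use the $\ell^1$--$\ell^2$ bound for spectral projections that also underlies Rumin's Sobolev inequalities~\cite{Rumin10}. The outcome is the inequality
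\[
\alpha_p(\Lambda)\ge\min\bigl\{(2/q-1)\,\alpha_p(\Gamma),\,2\bigr\}
\]
of the Comparison Theorem~\ref{thm:comparison}. It then remains to construct test families with $q$ arbitrarily close to~$1$.

We do not settle Gromov's question in general. The method does not distinguish values above~$2$, and it does not apply when both adjacent $\ell^2$-Betti numbers are non-zero (Remark~\ref{rem:limits}).

\tableofcontents

\section{Preliminaries on $\ell^q$-chain complexes}

We fix $p\ge1$. The letter $C$ denotes constants that may change from line to line. Unless indicated otherwise, norms are $\ell^2$-norms. We identify the elements of a set $B$ with the standard basis vectors of the complex space $\ell^q(B)$.

\subsection{Spectral density}

Let $A$ and $B$ be free $\Gamma$-sets with finitely many orbits, and let $B_0\subset B$ be a set of orbit representatives. Let $d\colon\ell^2(A)\to\ell^2(B)$ be a bounded $\Gamma$-equivariant operator. We write $V$ for the closure of $\im d$ and $E(\lambda)$ for the spectral projection of $(dd^*)^{1/2}$ associated with the interval $(0,\lambda]$. The image of $E(\lambda)$ lies in~$V$. The \emph{spectral density function}, with the contribution of the kernel removed, is
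\[
F(\lambda)\coloneqq\sum_{\sigma\in B_0}\|E(\lambda)\sigma\|^2 .
\]
The operators $d$ and $d^*$ have the same function~$F$, by polar decomposition and the trace property. We set $\alpha(d)\coloneqq\infty^+$ if $F$ vanishes near~$0$, that is, if $\im d$ is closed. Otherwise we set
\[
\alpha(d)\coloneqq\liminf_{\lambda\searrow0}\frac{\log F(\lambda)}{\log\lambda}.
\]
The symbol $\infty^+$ is larger than all elements of $[0,\infty]$. If $0<\beta<\alpha(d)$, then $F(\lambda)\le C\lambda^\beta$ for all $\lambda>0$. Conversely, such a bound implies $\alpha(d)\ge\beta$.

\begin{lem}\label{lem:interpolation}
For $q\in[1,2]$ and $v\in\ell^q(B)$, we have
\[
\|E(\lambda)v\|^2\le F(\lambda)^{2/q-1}\,\|v\|_q^2 .
\]
\end{lem}
\begin{proof}
By equivariance, $\|E(\lambda)\sigma\|^2\le F(\lambda)$ for every $\sigma\in B$. This gives the case $q=1$. The case $q=2$ is trivial, and the Riesz--Thorin Theorem gives the other cases.
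\end{proof}

For $v\in V$, let $m_v$ be the measure on $(0,\infty)$ with $m_v((0,s])=\|E(s)v\|^2$. We define the \emph{filling cost} of $v$ at scale $\lambda>0$ as
\[
K(v,\lambda)\coloneqq\inf_{w\in\ell^2(A)}\bigl(\|v-dw\|^2+\lambda^2\|w\|^2\bigr).
\]
The infimum is attained at $w=d^*(\lambda^2+dd^*)^{-1}v$. Hence
\begin{equation}\label{eqn:K}
K(v,\lambda)=\int\frac{\lambda^2}{\lambda^2+s^2}\,dm_v(s)
\qquad\text{and}\qquad
\|E(\lambda)v\|^2\le 2K(v,\lambda).
\end{equation}

\begin{lem}\label{lem:dyadic}
Let $m$ be a finite measure on $(0,\infty)$ with $m((0,s])\le Ms^\beta$ for all $s>0$. The following hold:
\begin{enumerate}
\item\label{item:small} If $0<\beta<2$, then $\int\lambda^2/(\lambda^2+s^2)\,dm(s)\le C_\beta M\lambda^\beta$ for all $\lambda>0$, where $C_\beta$ depends only on~$\beta$;
\item\label{item:large} If $\beta>2$, then $\int s^{-2}\,dm(s)<\infty$.
\end{enumerate}
\end{lem}
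\begin{proof}
(i) The interval $(0,\lambda]$ contributes at most $M\lambda^\beta$. For $k\ge0$, the interval $(2^k\lambda,2^{k+1}\lambda]$ contributes at most $4^{-k}M(2^{k+1}\lambda)^\beta$. These bounds form a convergent geometric series.

(ii) For $k\ge0$, the interval $(2^{-k-1},2^{-k}]$ contributes at most $4^{k+1}M2^{-k\beta}$. The interval $(1,\infty)$ contributes at most the total mass.
\end{proof}

A \emph{$p$-model} of a group $\Gamma$ of type~$\sfF_p$ is the $p$-skeleton $X$ of the universal covering of a $K(\Gamma,1)$ with one vertex and finite $p$-skeleton. Thus $X$ is $(p-1)$-connected and has vertex set~$\Gamma$. We write $C_j(X)$ and $Z_j(X)$ for the groups of finitely supported integral chains and cycles, and $\ell^qC_j(X)$ for the space of complex $\ell^q$-chains. We set $\partial_0\coloneqq0$.

\begin{defn}\label{defn:NS}
The $p$-th \emph{Novikov--Shubin invariant} of $\Gamma$ is
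\[
\alpha_p(\Gamma)\coloneqq\alpha\bigl(\partial_p\colon\ell^2C_p(X)\to\ell^2C_{p-1}(X)\bigr).
\]
\end{defn}

It is independent of~$X$, and in this normalisation $\alpha_p(\Z^n)=n$ for $1\le p\le n$ \cite[Chapter~2]{Lueck02}. For $j<p$, the complex $\ell^qC_*(X)$ computes $H_j(\Gamma;\ell^q\Gamma)$. We use the following descriptions of vanishing $\ell^2$-Betti numbers~\cite[Chapters~1 and~6]{Lueck02}. For $j<p$, we have $\bt_j(\Gamma)=0$ if and only if $\im\partial_{j+1}$ is dense in $\ker\partial_j\subset\ell^2C_j(X)$. We have $\bt_p(\Gamma)=0$ if and only if $Z_p(X)$ spans a dense subspace of $\ker\partial_p\subset\ell^2C_p(X)$.

\subsection{Controlled chain maps}\label{sec:controlled}

Type~$\sfF_p$ is a quasi-isometry invariant~\cite{Alonso94}. Let $\Gamma$ and $\Lambda$ be quasi-isometric groups of type~$\sfF_p$ with $p$-models $X$ and~$Y$. We choose orbit representatives of the cells. The \emph{position} of a cell is the group element that moves the representative of its orbit to it. The \emph{radius} of a finitely supported chain is the largest word length of the position of a cell in its support.

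The next two lemmas are standard~\cite{Gersten93,Pansu95}. We give the arguments in the form needed later.

\begin{lem}\label{lem:controlled}
There are chain maps $f\colon C_*(X)\to C_*(Y)$ and $g\colon C_*(Y)\to C_*(X)$, and homomorphisms $h_j\colon C_j(Y)\to C_{j+1}(Y)$ for $j<p$, such that the following hold:
\begin{enumerate}
\item $\id-f_jg_j=\partial h_j+h_{j-1}\partial$ for all $j<p$, where $h_{-1}=0$;
\item The rows and columns of the matrices of $f$, $g$, and $h$ have uniformly bounded $\ell^1$-norms;
\item The map $g$ sends chains of radius at most $r$ to chains of radius at most $C(1+r)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\varphi\colon\Gamma\to\Lambda$ be a quasi-isometry with quasi-inverse~$\psi$. We construct $f$ by induction so that, for a cell $\sigma$ in position~$\gamma$, the chain $f\sigma$ has bounded $\ell^1$-norm and lies at bounded distance from $\varphi(\gamma)$.

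Set $f_0\coloneqq\varphi$. If $\sigma$ is a $j$-cell with $1\le j\le p$, then $f_{j-1}\partial\sigma$ is a reduced integral cycle of bounded norm near $\varphi(\gamma)$. After translation by $\varphi(\gamma)^{-1}$, only finitely many such cycles occur. Choose a filling for each of them and translate back to define $f_j\sigma$. The map $g$ is constructed from $\psi$ in the same way. Likewise, $h_j\sigma$ is obtained by filling the reduced cycle $\sigma-f_jg_j\sigma-h_{j-1}\partial\sigma$, which lies near~$\sigma$.

The column bounds and~(iii) hold by construction. The row bounds follow because preimages of balls of a given radius under $\varphi$ and $\psi$ have bounded cardinality.
\end{proof}

By~(ii), the maps $f$, $g$, $h$, and their transposes preserve finite supports and extend to bounded operators on all $\ell^q$-spaces. They are not equivariant.

\begin{lem}\label{lem:invariant}
Each of the following conditions holds for $\Gamma$ if and only if it holds for~$\Lambda$:
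\begin{enumerate}
\item $H_j(\Gamma;\ell^q\Gamma)=0$, for given $j<p$ and $q\in[1,2]$;
\item $\bt_j(\Gamma)=0$, for given $j\le p$;
\item $\alpha_j(\Gamma)=\infty^+$, for given $j\in\{1,\ldots,p\}$;
\item $H^2(\Gamma;\Z\Gamma)=0$, provided that $p\ge2$.
\end{enumerate}
\end{lem}
\begin{proof}
By symmetry, it suffices to pass from $\Gamma$ to~$\Lambda$. Every $\ell^q$-cycle $\theta$ in $Y$ of degree less than $p$ satisfies $\theta=fg\theta+\partial h\theta$. If $g\theta$ is a boundary, or a limit of boundaries, then so is~$\theta$. This proves~(i), (iii), and~(ii) for $j<p$.

The map $k\coloneqq\id-f_pg_p-h_{p-1}\partial$ sends $C_p(Y)$ into $Z_p(Y)$. An $\ell^2$-cycle $\theta$ of degree $p$ satisfies $\theta=fg\theta+k\theta$, which proves~(ii) for $j=p$.

For~(iv), we may assume $p=2$. The group $H^2(\Lambda;\Z\Lambda)$ consists of the finitely supported integral $2$-cochains that vanish on $Z_2(Y)$, modulo coboundaries of finitely supported integral $1$-cochains. If $c$ is such a $2$-cochain, then so is $f^*c$. Moreover, $k^*c=0$, that is, $c=g^*f^*c+\partial^*h^*c$. Hence the class of $c$ is trivial if the class of $f^*c$ is trivial.
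\end{proof}

\section{Comparison}

We keep the notation of Section~\ref{sec:controlled}. Let $(d_X,d_Y)$ be either the pair of boundary operators $\partial_p$ of $X$ and $Y$ on $\ell^2$-chains, or the pair of their adjoints~$\partial_p^*$. In both cases, $\alpha(d_X)=\alpha_p(\Gamma)$ and $\alpha(d_Y)=\alpha_p(\Lambda)$. The symbols $V$, $E$, $F$, and $K$ receive the subscripts $X$ and $Y$ accordingly. Let $B_0$ be the set of orbit representatives of the cells that span the target of~$d_Y$.

\subsection{Test families}

\begin{defn}[Test family]\label{defn:test}
A \emph{test family} for $d_Y$ is a family $(\theta_\sigma)_{\sigma\in B_0}$ of vectors in $V_Y$ such that for all $\lambda>0$, we have
\[
\sum_{\sigma\in B_0}\langle\theta_\sigma,E_Y(\lambda)\sigma\rangle=F_Y(\lambda).
\]
\end{defn}

The left hand side equals $\sum_\sigma\langle E_Y(\lambda)\theta_\sigma,E_Y(\lambda)\sigma\rangle$. Thus the Cauchy--Schwarz inequality gives
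\begin{equation}\label{eqn:test}
F_Y(\lambda)\le\sum_{\sigma\in B_0}\|E_Y(\lambda)\theta_\sigma\|^2 .
\end{equation}

The orthogonal projections of the cells $\sigma\in B_0$ to $V_Y$ form a test family, which we call the \emph{Hodge family}. The next lemma provides others.

\begin{lem}\label{lem:oblique}
Let $p\ge2$ and $d_Y=\partial_p$. Let $t\colon C_{p-2}(Y)\to\ell^2C_{p-1}(Y)$ be an additive $\Lambda$-equivariant map. If $\theta_\sigma\coloneqq\sigma-t\partial\sigma$ lies in $V_Y$ for all $\sigma\in B_0$, then $(\theta_\sigma)_\sigma$ is a test family.
\end{lem}
\begin{proof}
Write $E\coloneqq E_Y(\lambda)$. We have to show that $\sum_{\sigma\in B_0}\langle t\partial\sigma,E\sigma\rangle=0$. Consider the function
\[
(\sigma,\tau)\longmapsto\langle\partial\sigma,\tau\rangle\,\langle t\tau,E\sigma\rangle
\]
on pairs of a $(p-1)$-cell and a $(p-2)$-cell. It is invariant under the diagonal action of $\Lambda$ and is supported on finitely many orbits. We sum it over these orbits in two ways. If $A_0$ is the set of representatives of the $(p-2)$-cells, this gives
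\[
\sum_{\sigma\in B_0}\langle t\partial\sigma,E\sigma\rangle
=\sum_{\tau\in A_0}\langle t\tau,E\,\partial_{p-1}^*\tau\rangle .
\]
The image of $E$ lies in $V_Y\subset\ker\partial_{p-1}$, so that $E\,\partial_{p-1}^*=0$.
\end{proof}

\subsection{The Comparison Theorem}

We define bounded operators by
\[
(U,W,W',J)\coloneqq
\begin{cases}
(g_{p-1},\,f_{p-1},\,f_p,\,h_{p-1}) & \text{if } d_Y=\partial_p;\\
(f_p^*,\,g_p^*,\,g_{p-1}^*,\,h_{p-1}^*) & \text{if } d_Y=\partial_p^*.
\end{cases}
\]
The operator $U$ maps the target of $d_Y$ to the target of~$d_X$.

\begin{lem}\label{lem:transfer}
We have $U(V_Y)\subset V_X$. There is a constant $C$ such that for all $\theta\in V_Y$ and all $\lambda>0$, we have
\[
K_Y(\theta,\lambda)\le C\bigl(K_X(U\theta,\lambda)+\lambda^2\|\theta\|^2\bigr).
\]
\end{lem}
\begin{proof}
Since $f$ and $g$ are chain maps, we have $U(V_Y)\subset V_X$ and $Wd_X=d_YW'$. We claim that
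\begin{equation}\label{eqn:retract}
\theta=WU\theta+d_YJ\theta\qquad\text{for all }\theta\in V_Y.
\end{equation}
For $d_Y=\partial_p$, this is the homotopy formula applied to the cycle~$\theta$. For $d_Y=\partial_p^*$ and $\theta=\partial_p^*z$, the transposed homotopy formula in degree $p-1$ gives
\[
\theta-g_p^*f_p^*\theta
=\partial_p^*\bigl(h_{p-1}^*\partial_p^*+\partial_{p-1}^*h_{p-2}^*\bigr)z
=\partial_p^*h_{p-1}^*\theta .
\]
By continuity, this extends to all $\theta\in V_Y$.

Now let $w$ be a vector in the source of $d_X$, and set $w'\coloneqq W'w+J\theta$. By~\eqref{eqn:retract}, we have $\theta-d_Yw'=W(U\theta-d_Xw)$. Therefore
\[
K_Y(\theta,\lambda)\le\|W\|^2\|U\theta-d_Xw\|^2+2\lambda^2\|W'\|^2\|w\|^2+2\lambda^2\|J\|^2\|\theta\|^2 .
\]
Taking the infimum over $w$ proves the lemma.
\end{proof}

\begin{thm}[Comparison Theorem]\label{thm:comparison}
Let $(\theta_\sigma)_{\sigma\in B_0}$ be a test family for~$d_Y$. The following hold:
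\begin{enumerate}
\item\label{item:beta} Let $\beta>0$. If $\|E_X(s)U\theta_\sigma\|^2\le Cs^\beta$ for all $\sigma\in B_0$ and all $s\in(0,1]$, then $\alpha_p(\Lambda)\ge\min\{\beta,2\}$;
\item\label{item:q} Let $q\in[1,2)$. If all $\theta_\sigma$ lie in~$\ell^q$, then
\[
\alpha_p(\Lambda)\ge\min\bigl\{(2/q-1)\,\alpha_p(\Gamma),\,2\bigr\}.
\]
The minimum is understood to be $2$ if $\alpha_p(\Gamma)\in\{\infty,\infty^+\}$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) The hypothesis remains true if we decrease~$\beta$, so it suffices to treat $\beta<2$. After enlarging~$C$, the hypothesis holds for all $s>0$. By~\eqref{eqn:K} and Lemma~\ref{lem:dyadic}~\ref{item:small}, we have $K_X(U\theta_\sigma,\lambda)\le C\lambda^\beta$. For $\lambda\le1$, we combine \eqref{eqn:test}, \eqref{eqn:K}, and Lemma~\ref{lem:transfer} to obtain
\[
F_Y(\lambda)\le2\sum_{\sigma\in B_0}K_Y(\theta_\sigma,\lambda)\le C(\lambda^\beta+\lambda^2)\le C\lambda^\beta .
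\]

(ii) There is nothing to prove if $\alpha_p(\Gamma)=0$. Let $0<\beta<\alpha_p(\Gamma)$. Since $U$ is bounded on~$\ell^q$, Lemma~\ref{lem:interpolation} yields
\[
\|E_X(s)U\theta_\sigma\|^2\le CF_X(s)^{2/q-1}\le Cs^{(2/q-1)\beta}.
\]
We apply~(i) and let $\beta$ increase to $\alpha_p(\Gamma)$.
\end{proof}

For amenable groups, averaging replaces the $\ell^q$-estimate. For groups of type $\sfFP_\infty$, the following proposition is a weak form of Sauer's theorem~\cite[Theorem~1.6]{Sauer06}. We include it so that Theorem~\ref{thm:two intro} needs no finiteness assumption beyond finite presentability.

\begin{prop}\label{prop:amenable}
If $\Lambda$ is amenable, then $\alpha_p(\Lambda)\ge\min\{\alpha_p(\Gamma),2\}$.
\end{prop}
\begin{proof}
Let $0<\beta<\min\{\alpha_p(\Gamma),2\}$ and fix $\lambda\in(0,1]$. The constants below do not depend on~$\lambda$. Choose $c>0$ with $c\|d_Y\|^2\le1$, and set $T\coloneqq\id-(\id-c\,d_Yd_Y^*)^k$. This operator is equivariant, has norm at most~$1$, preserves finite supports, and takes values in~$V_Y$. As $k\to\infty$, it converges strongly to the projection onto~$V_Y$. Hence we can fix $k$ so that $\|E_Y(\lambda)(\sigma-T\sigma)\|\le\lambda$ for all cells~$\sigma$.

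Choose a finite set $D\subset\Lambda$ such that $T\sigma$ is supported in $DB_0$ for all $\sigma\in B_0$. By amenability, there is a non-empty finite set $\Phi\subset\Lambda$ with $|\Phi D|\le2|\Phi|$. Let $\Psi$ be the union of the supports of the vectors $UT\sigma$ with $\sigma\in\Phi B_0$. By Lemma~\ref{lem:controlled}, we have $|\Psi|\le C|\Phi|$. Consider the measure
\[
m\coloneqq\frac1{|\Phi|}\sum_{\sigma\in\Phi B_0}m_{UT\sigma}.
\]
In terms of Hilbert--Schmidt norms and coordinate projections, we have
\[
m((0,s])=\frac{\|E_X(s)\,1_\Psi\,UT\,1_{\Phi B_0}\|_{\mathrm{HS}}^2}{|\Phi|}
\le\|U\|^2\frac{|\Psi|}{|\Phi|}F_X(s)\le Cs^\beta .
\]
By equivariance, \eqref{eqn:K}, Lemma~\ref{lem:transfer}, and Lemma~\ref{lem:dyadic}~\ref{item:small}, it follows that
\begin{align*}
F_Y(\lambda)&=\frac1{|\Phi|}\sum_{\sigma\in\Phi B_0}\|E_Y(\lambda)\sigma\|^2
\le\frac1{|\Phi|}\sum_{\sigma\in\Phi B_0}\bigl(4K_Y(T\sigma,\lambda)+2\lambda^2\bigr)\\
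&\le C\Bigl(\int\frac{\lambda^2}{\lambda^2+s^2}\,dm(s)+\lambda^2\Bigr)\le C\lambda^\beta .\qedhere
\end{align*}
\end{proof}

\begin{rem}\label{rem:limits}
The truncation at $2$ is inherent in the method. By~\eqref{eqn:K}, the function $\lambda^{-2}K(v,\lambda)$ is bounded away from zero near $\lambda=0$ for every non-zero $v\in V$. So filling costs cannot detect faster decay. We use the vanishing of an adjacent $\ell^2$-Betti number to recognise the vectors in $V_Y$ by a local condition. We know neither a proof nor a counterexample when these restrictions are dropped.
\end{rem}

\section{Examples of test families}

We construct summable test families in three settings. Throughout, $\Gamma$ and $\Lambda$ are quasi-isometric groups of type~$\sfF_p$.

\subsection{Vanishing of $\ell^q$-homology}

\begin{prop}\label{prop:lq}
Let $q\in[1,2]$. Suppose that $H_j(\Lambda;\ell^q\Lambda)=0$ for all $j\le p-2$ and that $\bt_{p-1}(\Lambda)=0$. Then $d_Y=\partial_p$ has a test family in~$\ell^q$.
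\end{prop}
\begin{proof}
For $p=1$, we have $V_Y=\ell^2C_0(Y)$, and we take $\theta_\sigma\coloneqq\sigma$. Let $p\ge2$ and set $t_{-1}\coloneqq0$. For $0\le j\le p-2$, we construct equivariant maps $t_j\colon C_j(Y)\to\ell^qC_{j+1}(Y)$ with
\[
\partial t_j\tau=\tau-t_{j-1}\partial\tau\qquad\text{for all $j$-cells }\tau.
\]
By induction, the right hand side is an $\ell^q$-cycle, and so it bounds an $\ell^q$-chain. We choose such a chain for every orbit representative $\tau$ and extend equivariantly.

For $\sigma\in B_0$, the chain $\theta_\sigma\coloneqq\sigma-t_{p-2}\partial\sigma$ is an $\ell^q$-cycle, and hence an $\ell^2$-cycle. Since $\bt_{p-1}(\Lambda)=0$, it lies in~$V_Y$. Lemma~\ref{lem:oblique} shows that $(\theta_\sigma)_\sigma$ is a test family.
\end{proof}

\begin{thm}\label{thm:lq}
Suppose that $H_j(\Gamma;\ell^q\Gamma)=0$ for all $j\le p-2$ and all $q\in(1,2]$, and that $\bt_{p-1}(\Gamma)=0$. Then $\min\{\alpha_p(\Gamma),2\}=\min\{\alpha_p(\Lambda),2\}$.
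\end{thm}
\begin{proof}
By Lemma~\ref{lem:invariant}, the hypotheses also hold for~$\Lambda$. We combine Proposition~\ref{prop:lq} with Theorem~\ref{thm:comparison}~\ref{item:q} and let $q\searrow1$. This gives $\alpha_p(\Lambda)\ge\min\{\alpha_p(\Gamma),2\}$. Exchanging the two groups finishes the proof.
\end{proof}

\begin{lem}\label{lem:kesten}
Let $\Gamma$ be non-amenable and let $q\in(1,2]$. Then the operator $\partial_1\colon\ell^qC_1(X)\to\ell^qC_0(X)$ has a bounded right inverse. In particular, $H_0(\Gamma;\ell^q\Gamma)=0$.
\end{lem}
\begin{proof}
The operator $\partial_1\partial_1^*$ is a positive multiple of $\id-P$, where $P$ is the Markov operator of the simple random walk on the Cayley graph~$X^{(1)}$. The norm of $P$ on $\ell^1$ is~$1$. By Kesten's theorem~\cite{Kesten59}, its norm on $\ell^2$ is less than~$1$. By interpolation, its norm on $\ell^q$ is less than~$1$. Thus $\partial_1^*(\partial_1\partial_1^*)^{-1}$ is bounded on~$\ell^q$.
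\end{proof}

\begin{ex}[Products]
Let $\Gamma=\Gamma_1\times\cdots\times\Gamma_k$ be a product of non-amenable groups of type~$\sfF_\infty$, one of which has vanishing first $\ell^2$-Betti number. Then Theorem~\ref{thm:lq} applies with $p=k+1$.

Indeed, the K\"unneth formula gives $\bt_k(\Gamma)=\prod_i\bt_1(\Gamma_i)=0$. Let $r_i$ be the right inverse from Lemma~\ref{lem:kesten} for~$\Gamma_i$, extended by zero in positive degrees. The chain map $\id-\partial r_i-r_i\partial$ vanishes in degree zero. The tensor product of these $k$ maps vanishes in degrees less than~$k$, and it is homotopic to the identity through operators that are bounded on~$\ell^q$. Hence $H_j(\Gamma;\ell^q\Gamma)=0$ for $j\le k-1$.
\end{ex}

\subsection{The top degree}

\begin{thm}\label{thm:top}
Suppose that $\Gamma$ and $\Lambda$ have finite $p$-dimensional classifying spaces and that $\bt_p(\Gamma)=0$. Then $\min\{\alpha_p(\Gamma),2\}=\min\{\alpha_p(\Lambda),2\}$.
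\end{thm}
\begin{proof}
We can choose $Y$ to be contractible, so that $Z_p(Y)=0$. By Lemma~\ref{lem:invariant}, we have $\bt_p(\Lambda)=0$. Therefore $\partial_p$ is injective on $\ell^2C_p(Y)$, and $d_Y\coloneqq\partial_p^*$ has dense image. The cells $\sigma\in B_0$ themselves form a test family in~$\ell^1$. We apply Theorem~\ref{thm:comparison}~\ref{item:q} with $q=1$, and then exchange the two groups.
\end{proof}

\subsection{Spectral gaps and rapid decay}

The group $\Gamma$ has the \emph{rapid decay property}~\cite{Jolissaint90} if there are constants $C,a>0$ such that every $z\in\C\Gamma$ supported in the ball of radius $r$ acts on $\ell^2\Gamma$ with norm at most $C(1+r)^a\|z\|$.

\begin{thm}\label{thm:positive}
The following hold:
\begin{enumerate}
\item Suppose that $p\ge2$, $\bt_{p-1}(\Gamma)=0$, and $\alpha_{p-1}(\Gamma)=\infty^+$. Then $\alpha_p(\Gamma)>0$ if and only if $\alpha_p(\Lambda)>0$;
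\item Suppose that $\Gamma$ has the rapid decay property, that $\bt_j(\Gamma)=0$ for $0\le j<p$, and that $\alpha_j(\Gamma)>0$ for $1\le j\le p$. Then $\alpha_j(\Lambda)>0$ for $1\le j\le p$.
\end{enumerate}
\end{thm}
\begin{proof}
We first approximate the Hodge family of $d_Y=\partial_p$ for $p\ge2$. In both parts, $\bt_{p-1}(\Lambda)=0$ by Lemma~\ref{lem:invariant}. Thus $\theta_\sigma$ is the projection of $\sigma$ onto $\ker\partial_{p-1}$. Choose $c>0$ with $c\|\partial_{p-1}\|^2\le1/2$, and set $Q\coloneqq\id-c\,\partial_{p-1}^*\partial_{p-1}$. For $k\ge1$, the chain $Q^k\sigma$ has norm at most $1$ and radius at most~$Ck$. The spectral theorem gives
\begin{equation}\label{eqn:approx}
\|Q^k\sigma-\theta_\sigma\|^2\le F'(s)+e^{-2cks^2}\qquad\text{for all }s>0,
\end{equation}
where $F'$ is the spectral density function of $\partial_{p-1}$ on~$Y$.

(i) By Lemma~\ref{lem:invariant}, we have $F'(s)=0$ for some $s>0$. Hence $\|Q^k\sigma-\theta_\sigma\|\le\rho^k$ for some $\rho<1$. There is $D>1$ such that $Q^{k+1}\sigma-Q^k\sigma$ is supported on at most $D^k$ cells for all $k\ge1$. By H\"older's inequality,
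\[
\|Q^{k+1}\sigma-Q^k\sigma\|_q\le2\rho^kD^{k(1/q-1/2)}.
\]
For $q<2$ sufficiently close to~$2$, the right hand side is summable in~$k$. So $\theta_\sigma\in\ell^q$. Theorem~\ref{thm:comparison}~\ref{item:q} gives one implication, and the other follows by symmetry.

(ii) We use induction on~$p$. The case $p=1$ follows from Theorem~\ref{thm:lq}. For $p\ge2$, we may assume that $\alpha_{p-1}(\Lambda)>0$. Taking $s=k^{-1/4}$ in~\eqref{eqn:approx}, we find $\varepsilon>0$ with $\|Q^k\sigma-\theta_\sigma\|\le Ck^{-\varepsilon}$.

Let $z$ be a finitely supported complex $(p-1)$-chain in $X$ of radius at most~$r$. Write $z=\sum_\tau z_\tau\cdot\tau$, where $\tau$ runs through the orbit representatives and $z_\tau\in\C\Gamma$. Since $E_X(s)z=\sum_\tau z_\tau\cdot E_X(s)\tau$, rapid decay yields
\[
\|E_X(s)z\|\le C(1+r)^aF_X(s)^{1/2}\|z\|.
\]
We apply this to $z=UQ^k\sigma$, which has radius at most $Ck$ by Lemma~\ref{lem:controlled}. For $0<\beta<\alpha_p(\Gamma)$, we obtain
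\[
\|E_X(s)U\theta_\sigma\|\le C\bigl(k^as^{\beta/2}+k^{-\varepsilon}\bigr).
\]
For $s\le1$ and $k\coloneqq\lceil s^{-\beta/(4a)}\rceil$, the right hand side is at most $C(s^{\beta/4}+s^{\varepsilon\beta/(4a)})$. Hence $\alpha_p(\Lambda)>0$ by Theorem~\ref{thm:comparison}~\ref{item:beta}.
\end{proof}

\section{The second Novikov--Shubin invariant}

\subsection{Finitely presented groups}

\begin{thm}\label{thm:two}
Let $\Gamma$ and $\Lambda$ be quasi-isometric finitely presented groups with $\bt_1(\Gamma)=0$. Then $\min\{\alpha_2(\Gamma),2\}=\min\{\alpha_2(\Lambda),2\}$.
\end{thm}
\begin{proof}
If $\Gamma$ is non-amenable, this follows from Lemma~\ref{lem:kesten} and Theorem~\ref{thm:lq}. If $\Gamma$ is amenable, then so is~$\Lambda$, and we apply Proposition~\ref{prop:amenable} in both directions.
\end{proof}

\subsection{An upper bound}

A circle-valued function on the plane that winds around infinity has infinite Dirichlet energy. This fact is familiar from the theory of Ginzburg--Landau vortices~\cite{BBH94}. We adapt it to Cayley complexes.

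We need the following consequence of Gromov's polynomial growth theorem and Varopoulos' Sobolev inequality~\cite[Chapter~VI]{VSC92}. If a finitely generated group $\Gamma$ is not virtually $\Z^n$ with $n\le2$, then every finitely supported function $v$ on its Cayley graph satisfies
\begin{equation}\label{eqn:sobolev}
\|v\|_6\le C\|\delta v\|_2 .
\end{equation}
Here and below, $\delta$ denotes the coboundary operator on cochains with arbitrary support. On $\ell^2$-cochains it agrees with~$\partial^*$.

\begin{prop}\label{prop:vortex}
Let $\Gamma$ be a finitely presented group with $\bt_1(\Gamma)=\bt_2(\Gamma)=0$ and $H^2(\Gamma;\Z\Gamma)\ne0$. Then $\alpha_2(\Gamma)\le2$.
\end{prop}
\begin{proof}
If $\Gamma$ is virtually~$\Z^n$, then the cohomological hypothesis forces $n=2$, and so $\alpha_2(\Gamma)=2$. We may therefore assume that $\Gamma$ is infinite and satisfies~\eqref{eqn:sobolev}.

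Let $X$ be a $2$-model of~$\Gamma$, and assume that $\alpha_2(\Gamma)>2$. Let $c$ be a finitely supported integral $2$-cochain that vanishes on $Z_2(X)$. We show that $c$ is the coboundary of a finitely supported integral cochain. This contradicts $H^2(\Gamma;\Z\Gamma)\neq0$.

\textbf{Step 1: Two primitives of~$c$.}
Since $\bt_2(\Gamma)=0$, the vector $c$ is orthogonal to $\ker\partial_2$. Hence it lies in the closure of the image of $d\coloneqq\partial_2^*$. By Lemma~\ref{lem:interpolation} with $q=1$, we have $m_c((0,s])\le Cs^\beta$ for some $\beta>2$. Lemma~\ref{lem:dyadic}~\ref{item:large} gives $\int s^{-2}\,dm_c(s)<\infty$. Thus $c=\delta a$ for some $a\in\ell^2C_1(X)$, which we may take to be real.

On the other hand, $c$ factors through $\partial_2C_2(X)=Z_1(X)$, which is a direct summand of the abelian group $C_1(X)$. So $c=\delta b$ for an integral cochain~$b$, possibly of infinite support. As $X$ is simply connected, there is a function $\varphi\colon\Gamma\to\R$ with $a-b=\delta\varphi$.

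\textbf{Step 2: A circle-valued function.}
Set $u\coloneqq e^{2\pi i\varphi}$. Since $b$ is integral, we have $|\delta u|\le2\pi|a|$ on every edge. Hence $\delta u$ is an $\ell^2$-cocycle. As $\bt_1(\Gamma)=0$, it is the $\ell^2$-limit of coboundaries $\delta v_k$ of finitely supported functions. By~\eqref{eqn:sobolev}, the sequence $(v_k)_k$ converges in $\ell^6$ to a function $v$ with $\delta v=\delta u$. So $u-v$ is constant, and $u$ converges to this constant at infinity. The constant has modulus~$1$, and we write it as $e^{2\pi i\varphi_0}$.

\textbf{Step 3: Rounding.}
Choose $n\colon\Gamma\to\Z$ such that $\psi\coloneqq\varphi-\varphi_0-n$ takes values in $[-1/2,1/2]$. By Step~2, the function $\psi$ tends to $0$ at infinity. We have
\[
b+\delta n=a-\delta\psi .
\]
The left hand side is integral, and the right hand side tends to $0$ at infinity. Hence this cochain has finite support. Its coboundary is~$c$.
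\end{proof}

\begin{thm}\label{thm:full}
Let $\Gamma$ be a finitely presented group with $\bt_1(\Gamma)=\bt_2(\Gamma)=0$ and $H^2(\Gamma;\Z\Gamma)\neq0$. Let $\Lambda$ be quasi-isometric to~$\Gamma$. Then $\alpha_2(\Lambda)=\alpha_2(\Gamma)\le2$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:invariant}, both groups satisfy the hypotheses of Proposition~\ref{prop:vortex}. So both invariants are at most~$2$, and they agree by Theorem~\ref{thm:two}.
\end{proof}

\begin{rem}
The bound is attained by~$\Z^2$. It fails without the hypothesis on $H^2(\Gamma;\Z\Gamma)$, since $\alpha_2(\Z^3)=3$. It also fails without the hypothesis on~$\bt_1$, since closed hyperbolic surface groups have $\alpha_2=\infty^+$.
\end{rem}

\subsection{Groups of dimension two}

\begin{cor}\label{cor:dim two}
Let $\Gamma$ be a finitely presented $\ell^2$-acyclic group of cohomological dimension at most two. Let $\Lambda$ be quasi-isometric to~$\Gamma$. Then both groups are of type~$\sfF_\infty$, and $\alpha_p(\Lambda)=\alpha_p(\Gamma)$ for all $p\ge1$.
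\end{cor}
\begin{proof}
The group $\Gamma$ is finitely presented and of type~$\sfFP$, so both groups are of type~$\sfF_\infty$. The case $p=1$ follows from~\cite[Proposition~3.2]{LRS99}.

If $p$ exceeds the cohomological dimension of~$\Gamma$, then the image of $\partial_p$ is a projective direct summand of the $\Z\Gamma$-module $C_{p-1}(X)$. So there is a $\Z\Gamma$-map $r$ with $\partial_pr\partial_p=\partial_p$, and $\partial_p$ has closed image on $\ell^2$-chains. Hence $\alpha_p(\Gamma)=\infty^+$, and $\alpha_p(\Lambda)=\infty^+$ by Lemma~\ref{lem:invariant}.

It remains to consider $p=2$ when $\Gamma$ has cohomological dimension two. In this case $H^2(\Gamma;\Z\Gamma)\ne0$~\cite[Proposition~VIII.6.7]{Brown82}, and Theorem~\ref{thm:full} applies.
\end{proof}

\begin{ex}\label{ex:dim two}
The following groups satisfy the hypotheses of Corollary~\ref{cor:dim two}:
\begin{enumerate}
\item Groups $F\rtimes\Z$, where $F$ is a finitely generated free group~\cite[Theorem~1.39]{Lueck02};
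\item Torsion-free groups with two generators and one non-trivial relator~\cite{DL07};
\item Fundamental groups of finite graphs of infinite cyclic groups, by the Mayer--Vietoris sequence.
\end{enumerate}
For instance, Whyte showed that the Baumslag--Solitar groups $\mathrm{BS}(m,n)$ with $1<m<n$ are all quasi-isometric~\cite{Whyte01}. Hence these non-amenable groups all have the same Novikov--Shubin invariants.
\end{ex}

\end{document}
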